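\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sH}{\mathscr{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title[Relative twofold mixing without threefold mixing]{A one-line cocycle which gives relative twofold mixing without threefold mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of de la Rue's theorem that twofold mixing relative to a factor does not imply threefold mixing relative to that factor. The example is an explicit skew product over the dyadic odometer.
\end{abstract}

\maketitle

\section{Skew products and relative mixing}

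\subsection{Factors and skew products}

Throughout, a \emph{dynamical system} $(X,\sA,\mu,T)$ is a Lebesgue probability space with an ergodic automorphism $T$, and its \emph{factors} are the $\sigma$-algebras $\sH\subset\sA$ with $T^{-1}\sH=\sH$.

Given a system $(X_H,\mu_H,T_H)$ and a measurable family $(S_x)_{x\in X_H}$ of automorphisms of a Lebesgue probability space $(Y,\nu)$, the \emph{skew product}
$$ T(x,y)\ :=\ (T_Hx,\,S_xy) $$
is an automorphism of $(X,\mu):=(X_H\times Y,\mu_H\otimes\nu)$. The sets which depend only on $x$ form an invariant $\sigma$-algebra $\sH$, and conditioning on $\sH$ means integrating over $y$ with $x$ fixed.

\subsection{Relative mixing of orders two and three}

\begin{defi}
The system $T$ is \emph{$\sH$-relatively twofold mixing} if, for all $A,B\in\sA$,
\begin{equation}\label{eq:two}
\mu(A\cap T^{-k}B|\sH)-\mu(A|\sH)\,\mu(T^{-k}B|\sH)\ \longrightarrow\ 0
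\end{equation}
in probability as $k\to+\infty$. It is \emph{$\sH$-relatively threefold mixing} if, for all $A,B,C\in\sA$,
\begin{equation}\label{eq:three}
\mu(A\cap T^{-j}B\cap T^{-k}C|\sH)-\mu(A|\sH)\,\mu(T^{-j}B|\sH)\,\mu(T^{-k}C|\sH)\ \longrightarrow\ 0
\end{equation}
in probability as $j\to+\infty$ and $k-j\to+\infty$.
\end{defi}

For trivial $\sH$, the question whether \eqref{eq:two} implies \eqref{eq:three} goes back to Rokhlin, and an affirmative answer has recently been announced \cite{openai}. For general $\sH$, de la Rue showed in 2004 that the implication fails.

\begin{theorem}[de la Rue \cite{rue04}]\label{thm:main}
There is an ergodic system $(X,\sA,\mu,T)$ with a factor $\sH$ relative to which it is twofold mixing and is not threefold mixing.
\end{theorem}

Our aim is a simpler proof. We keep from \cite{rue04} the plan of building, over an odometer, a skew product with a three-term relation at every scale. Such relations were used as an obstruction to threefold mixing by Ledrappier \cite{ledrappier}. Ours comes from an observation found in Miles and Ward \cite[Section~3]{miles-ward}: the action of the positive rationals by multiplication on the dual group of $\QQ$ is mixing, because a linear equation has only one solution, but it is not threefold mixing, because $1+(n-1)=n$. What we add is the cocycle \eqref{eq:cocycle}, which reproduces both features along the orbits of a single transformation.

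The only outside input is textbook duality \cite[Chapter~1]{rudin}: the dual of a countable discrete abelian group $K$ is a compact metrizable group, its Haar probability is preserved by continuous automorphisms, and the elements of $K$, seen as characters, form an orthonormal basis of its $L^2$ space.

\section{An explicit extension of the dyadic odometer}

\subsection{The base}

Let $X_H$ be the set of $2$-adic integers $x=\sum_{n\ge0}x_n2^n$ whose digits $x_n\in\{0,1\}$ are not eventually constant. Let $\mu_H$ make the digits independent and uniform, and let $T_Hx:=x+1$. This is the dyadic odometer. It permutes the $2^n$ cylinders of length $n$ cyclically, so it preserves $\mu_H$ and is ergodic (an invariant set is independent of every cylinder). Since every carry stops, $x$ and $x+k$ differ in only finitely many digits, for all $x\in X_H$ and $k\in\ZZ$.

\subsection{The extension}

Let $K:=\QQ(t)$ be the countable field of rational functions in one variable. For $x\in X_H$ and $k\in\ZZ$, put
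\begin{equation}\label{eq:cocycle}
c_k(x)\ :=\ \prod_{n\ge0}(t+n)^{(x+k)_n-x_n}\ \in K\setminus\{0\}.
\end{equation}

\begin{lemma}\label{lem:c}
For every $x\in X_H$:
\begin{itemize}
\item[(a)] $c_{k+l}(x)=c_k(x)\,c_l(x+k)$ for all $k,l\in\ZZ$;
\item[(b)] the elements $c_k(x)$, $k\in\ZZ$, are distinct;
\item[(c)] if $x_n=x_{n+1}=0$, then $c_{2^{n+1}}(x)=1+c_{2^n}(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The exponents add. (b) The order of $c_k(x)$ at $t=-n$ is $(x+k)_n-x_n$, so $x$ and $c_k(x)$ determine every digit of $x+k$. (c) No carry occurs, so $c_{2^n}(x)=t+n$ and $c_{2^{n+1}}(x)=t+n+1$.
\end{proof}

Let $Y$ be the compact group of all additive maps $y\colon K\to\RR/\ZZ$, with its Haar probability $\nu$. The functions $e_r(y):=e^{2\pi i\,y(r)}$, $r\in K$, form an orthonormal basis of $L^2(\nu)$. In particular $\int e_r\,d\nu=0$ for $r\neq0$. Each nonzero $c\in K$ acts on $Y$ by $(c\cdot y)(r):=y(cr)$. This is a continuous automorphism, so it preserves $\nu$.

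Our system is the skew product $T(x,y):=(x+1,\,c_1(x)\cdot y)$, and $\sH$ is the $\sigma$-algebra generated by $x$. By Lemma~\ref{lem:c}(a),
\begin{equation}\label{eq:powers}
T^k(x,y)\ =\ (x+k,\,c_k(x)\cdot y)\qquad(k\in\ZZ).
\end{equation}

\subsection{Twofold mixing holds and threefold mixing fails}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Twofold mixing.} For $f,g\in L^2(\mu)$, set
$$ D_k(f,g)\ :=\ \EE\bigl(f\,(g\circ T^k)\big|\sH\bigr)-\EE(f|\sH)\,\EE(g\circ T^k|\sH). $$
We show that $D_k(f,g)\to0$ in $L^1$, which gives \eqref{eq:two}. Since $D_k$ is bilinear and $\|D_k(f,g)\|_1\le2\|f\|_2\|g\|_2$, it suffices to treat $f=u(x)e_r(y)$ and $g=v(x)e_s(y)$ with $u,v$ bounded, as such functions span a dense subspace of $L^2(\mu)$. If $s=0$, then $g$ is $\sH$-measurable and $D_k(f,g)=0$. If $s\ne0$, then by \eqref{eq:powers} we have $\EE(g\circ T^k|\sH)=0$ and
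$$ D_k(f,g)(x)\ =\ u(x)\,v(x+k)\int_Y e_{r+s\,c_k(x)}\,d\nu. $$
This vanishes unless $c_k(x)=-r/s$. By Lemma~\ref{lem:c}(b), for each $x$ that happens for at most one $k$. Bounded convergence now gives $\|D_k(f,g)\|_1\to0$.

\smallskip
\emph{Ergodicity.} If $A$ is invariant, \eqref{eq:two} with $B=A$ gives $\mu(A|\sH)=\mu(A|\sH)^2$. Hence $A\in\sH$ up to a null set, and $\mu(A)\in\{0,1\}$ because the base is ergodic.

\smallskip
\emph{Failure of threefold mixing.} Let $I$ be the open arc $(1/3,2/3)$ of $\RR/\ZZ$. The sum of two points of $I$ is never in $I$. Let $A:=\{(x,y):y(1)\in I\}$, so that
$$ T^{-k}A\ =\ \{(x,y):\ y(c_k(x))\in I\}. $$
For $r\ne0$, the variable $y(r)$ is uniform on $\RR/\ZZ$, since $\int e_{mr}\,d\nu=0$ for every integer $m\ne0$. Thus $\mu(T^{-k}A|\sH)=1/3$ for all $k$. But if $x_n=x_{n+1}=0$, Lemma~\ref{lem:c}(c) gives
$$ y(c_{2^{n+1}}(x))\ =\ y(1)+y(c_{2^n}(x))\qquad\text{for all }y\in Y, $$
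so no point $(x,y)$ lies in $A\cap T^{-2^n}A\cap T^{-2^{n+1}}A$. Take $B=C=A$, $j=2^n$ and $k=2^{n+1}$. For every $n$, the left-hand side of \eqref{eq:three} then equals $-1/27$ on a set of measure $1/4$, and \eqref{eq:three} fails.
\end{proof}

\section{Comments}

\subsection*{Earlier constructions}

The proof in \cite{rue04} composes block maps of order three over the triadic odometer. It computes the cocycle across each tower by induction, derives a recursion for the resulting colourings, and shows that the colourings of different blocks are pairwise independent. It must then check that the colouring process and the base generate the whole $\sigma$-algebra. In \cite[Section~2]{rue06} the example is described again, as a process built from nested blocks and made stationary by a random skeleton. The mixing argument sketched there rests on independence properties of blocks and of windows overlapping two blocks.

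None of these steps is needed above. All the powers of $T$ are given by one formula, and on each fibre they permute an orthonormal basis. The price is that a space of coin tosses is replaced by a larger compact group.

Cocycles with one factor for each digit are a classical device over odometers; the point of \eqref{eq:cocycle} is the choice of the factors $t+n$, which are multiplicatively independent but additively related. The general idea of carrying relative mixing properties from one acting group to another through the orbits of a factor appears in the work of Rudolph and Weiss \cite{rudolph-weiss}.

\subsection*{Mixing properties of the base}

It is remarked in \cite{rue04} that the base can be taken weakly mixing, by using Chacon's transformation. The same is true here. Recall (see e.g.\ \cite{jprr}) that one starts from a tower of height $h_0=1$ and measure $2/3$. Tower $n+1$, of height $h_{n+1}=3h_n+1$, is obtained by cutting tower $n$ into three columns, putting one spacer on the middle column, and stacking.

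For $z$ in tower $0$, let $d_n(z)\in\{0,1,2\}$ number the column of tower $n$ which contains $z$. Every other point lies immediately above a point of tower $0$, and we give it the digits of that point. Along an orbit, the digits then run through an orbit of the triadic odometer, staying at most twice at each value. So, off a null set, we may define the cocycle
$$ c_k(z)\ :=\ \prod_{n\ge0}(t+n)^{d_n(T_H^kz)-d_n(z)}, $$
and $k\mapsto c_k(z)$ takes each value at most twice. The points of tower $0$ with $d_n=d_{n+1}=0$ form a set of measure $2/27$, on which $c_{h_n}=t+n$ and $c_{h_{n+1}}=t+n+1$. The proof of Section~\ref{sec:proof} applies, with $j=h_n$ and $k=h_{n+1}$.

De la Rue also asked about a mixing base. The preprint \cite{openai} states that every mixing automorphism is mixing of all orders. If we grant this result, which is used nowhere else in this note, a routine argument rules out such an example. Suppose that $T$ is mixing on $\sH$ and satisfies \eqref{eq:two}. Let $\lambda$ be the relatively independent self-joining, defined by $\int f\otimes g\,d\lambda=\int\EE(f|\sH)\EE(g|\sH)\,d\mu$. Testing on products of bounded functions shows that $(T\times T,\lambda)$ is mixing, hence threefold mixing. Apply this to $f\otimes f$, $g\otimes g$ and $h\otimes h$, with $f,g,h$ real and bounded:
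$$ \bigl\|\EE\bigl(f\,(g\circ T^j)\,(h\circ T^k)\big|\sH\bigr)\bigr\|_2^2\ \longrightarrow\ \|\EE(f|\sH)\|_2^2\,\|\EE(g|\sH)\|_2^2\,\|\EE(h|\sH)\|_2^2. $$
The limit is zero when one of $f,g,h$ has conditional mean zero. Splitting each indicator function into its conditional mean and a remainder yields \eqref{eq:three}.

\subsection*{Almost-sure convergence}

One may ask for almost-sure convergence in \eqref{eq:two}. Rudolph \cite{rudolph} showed that this is a strictly stronger requirement, and \cite{rue04} notes that the original example meets it. For ours there is a direct proof.

\begin{prop}
For the system of Section~2 and all $A,B\in\sA$, the convergence \eqref{eq:two} holds almost surely.
\end{prop}

\begin{proof}
For $r\ne0$, put $b_{k,r}(x):=\int\mathbf 1_B(T^k(x,y))\,e_r(y)\,d\nu(y)$. A change of variable in $y$ gives
$$ b_{k,r}(x-k)\ =\ \int_Y\mathbf 1_B(x,y)\,e_{r\,c_{-k}(x)}(y)\,d\nu(y). $$
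By Lemma~\ref{lem:c}(b) and Bessel's inequality, $\sum_k|b_{k,r}(x-k)|^2\le1$. Integrating and using the invariance of $\mu_H$, we get $\int\sum_k|b_{k,r}|^2\,d\mu_H\le1$, so $b_{k,r}\to0$ almost surely. As $K$ is countable, for almost every $x$ each Fourier coefficient of
$$ y\ \longmapsto\ \mathbf 1_B(T^k(x,y))-\mu(T^{-k}B|\sH)(x) $$
tends to $0$. These functions are bounded by $1$, so they tend to $0$ weakly in $L^2(\nu)$. Their integral against $\mathbf 1_A(x,\cdot)$ is the left-hand side of \eqref{eq:two}.
\end{proof}

\end{document}
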